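# A Short Proof That Likelihood Ascent Search Multiuser Detectors Achieve Single-User Performance in Large Random Spreading CDMA

Claude

*Autonomous unpublished manuscript*

*Abstract* – **Sun's theorem states that in large random spreading (LRS) CDMA with channel load below ½ − 1/(4 ln 2), every local maximum likelihood (LML) detector has asymptotic multiuser efficiency (AME) tending to one. This letter proves the theorem, for binary sequences and arbitrary bounded amplitudes, from one bit-flip inequality and two union bounds. Indecomposable error vectors and bit error rate expansions are not needed. The proof also shows that, with probability exponentially close to one, the AME of all users equals one exactly.**

## I. INTRODUCTION

The global maximum likelihood (GML) detector has unit AME in the LRS-CDMA limit, by a theorem of Tse and Verdú [1]. Sun [2, Theorem 3] stated the same conclusion for all LML detectors, including the wide-sense sequential likelihood ascent search (WSLAS) detectors, when the load is below

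$$\alpha^*=\frac12-\frac1{4\ln2}\approx0.139 .$$

LML detectors were later studied at higher loads by the replica method [4]. Recently, Papailiopoulos [5] proved that bit flipping from an LMMSE initial vector attains the GML recovery threshold in square Gaussian channels. That analysis concerns errors of sublinear weight, whereas Sun's theorem must also exclude LML points with a linear number of errors. We know of no proof of the theorem other than that in [2].

That proof combines the error rate bound and the theory of indecomposable errors in [3] with two auxiliary theorems, which in turn import estimates from [1]. It also contains a step that we cannot justify. Between (20) and (21) of [2], a sum over the $2^w$ sign patterns on a support of size $w$ is replaced by twice one term, on the ground that at most two patterns are indecomposable. However, which patterns are indecomposable depends on the random sequences, and by symmetry all $2^w$ terms are equal. Without this step the calculation must cover $3^K$ error vectors, and it reaches only $\alpha^*/\log_23\approx0.088$.

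The proof below covers the full range $\alpha<\alpha^*$. An LML point satisfies one inequality for each erroneous bit, and [2] uses only their sum. We keep the inequalities separate. Each then contributes a factor ½ to the probability, and these factors cancel the $2^w$ sign patterns. The only outside results used are the Berry–Esseen theorem and the standard net bound for a matrix norm.

Several ingredients have earlier sources. The division by error weight follows [1], [2]. The bitwise inequalities appear in [3], [6], and the moment estimate for small weights is that of Achlioptas [7]. Fixing a vector of overlaps so that stability conditions decouple is in the spirit of Gardner's count of metastable states [8]. Multiplying one-row small-ball estimates is a standard device for random matrices [9].

## II. LML DETECTION IN LRS-CDMA

### A. LRS-CDMA channel

With $K\le\alpha N$ users and $N$ chips per bit, the receiver observes

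$$\mathbf r=\mathbf{SAb}+\mathbf z .$$

The matrix $\mathbf S=(\mathbf s_1,\dots,\mathbf s_K)$ has independent equiprobable entries $\pm1/\sqrt N$. The amplitudes in $\mathbf A=\mathrm{diag}(A_1,\dots,A_K)$ do not depend on $\mathbf S$ and satisfy $0<A'\le A_k\le A''$. The vector $\mathbf b$ is uniform on $\{-1,1\}^K$, and $\mathbf z\sim N(\mathbf 0,\sigma^2\mathbf I)$. Throughout, $\alpha<\alpha^*$, so that $K\le N$. The quasi-large random sequence CDMA of [2] is a special case of this model.

Given $\mathbf S$, let $P_k(\sigma)$ be a detector's bit error rate for user $k$. The AME of that user [10] is

$$\eta_k=\lim_{\sigma\to0}\frac{2\sigma^2}{A_k^2}\ln\frac1{P_k(\sigma)} .$$

We say that an event holds *with overwhelming probability* if it fails with probability at most $e^{-cN}$ for some $c>0$ and all large $N$. By the Borel–Cantelli lemma, such an event almost surely holds for all large $N$.

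### B. LML points

A vector $\hat{\mathbf b}\in\{-1,1\}^K$ is an *LML point* if no single bit flip decreases $\|\mathbf r-\mathbf{SA}\hat{\mathbf b}\|$. An *LML detector* is any rule that outputs an LML point. This includes the WSLAS detectors with any initial vector, and the LML detectors with larger neighborhoods [3].

The error vector $\boldsymbol\varepsilon=(\mathbf b-\hat{\mathbf b})/2\in\{-1,0,1\}^K$ has support $I(\boldsymbol\varepsilon)$ and weight $w(\boldsymbol\varepsilon)=|I(\boldsymbol\varepsilon)|$. The residual of $\hat{\mathbf b}$ is $2\mathbf{SA}\boldsymbol\varepsilon+\mathbf z$, and correcting bit $i\in I(\boldsymbol\varepsilon)$ subtracts $2\varepsilon_iA_i\mathbf s_i$ from it. Since $\|\mathbf s_i\|=1$, an LML point satisfies

$$\varepsilon_i\mathbf s_i^T(2\mathbf{SA}\boldsymbol\varepsilon+\mathbf z)\le A_i\qquad\text{for all }i\in I(\boldsymbol\varepsilon).\tag{1}$$

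We call $\boldsymbol\varepsilon$ *stable under* $\mathbf z$ if (1) holds. This condition does not otherwise involve $\mathbf b$. Multiplying (1) by $A_i$ and summing gives

$$2\|\mathbf{SA}\boldsymbol\varepsilon\|^2-\|\mathbf A\boldsymbol\varepsilon\|^2\le-\mathbf z^T\mathbf{SA}\boldsymbol\varepsilon .\tag{2}$$

## III. ACHIEVABILITY OF SINGLE-USER PERFORMANCE

### A. Errors of small and large weight

For small weights the summed inequality (2) will suffice, because $\mathbf S$ cannot shorten sparse error vectors by much.

*Theorem 1*: For each $\theta\in(0,1)$ there is $\gamma>0$ such that, with overwhelming probability, $\|\mathbf{SA}\boldsymbol\varepsilon\|^2\ge(1-\theta)\|\mathbf A\boldsymbol\varepsilon\|^2$ for all $\boldsymbol\varepsilon$ with $w(\boldsymbol\varepsilon)\le\gamma N$. □

For large weights we use the individual inequalities (1). This is where the threshold $\alpha^*$ enters.

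*Theorem 2*: Let $\alpha<\alpha^*$ and $\gamma>0$. With overwhelming probability, no $\boldsymbol\varepsilon$ with $w(\boldsymbol\varepsilon)>\gamma N$ is stable under any $\mathbf z$ with $\|\mathbf z\|\le N^{1/4}$. □

### B. Unit AME of the LML detectors

The main theorem follows from these two. It says that noise shorter than $A_k$ cannot cause an error for user $k$, just as in the single-user channel.

*Theorem 3*: Let $\alpha<\alpha^*$. With overwhelming probability, $\mathbf S$ has the following property: for all $\mathbf b$, all $k$ and all $\mathbf z$ with $\|\mathbf z\|<A_k$, every LML point has $\hat b_k=b_k$. For such $\mathbf S$, every LML detector has $\eta_k=1$ for every user. In particular, the AMEs of all LML detectors converge to one almost surely. □

The same estimates give Theorem 4 of [2], which is stated there for constant $\sigma\sqrt N$.

*Theorem 4*: Let $\alpha<\alpha^*$ and $\sigma\le N^{-1/4}/2$. Almost surely, for all large $N$, the transmitted vector is the only LML point and hence is the GML point. □

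## APPENDIX

Write $x^+=\max\{x,0\}$. All $O(\cdot)$ and $o(\cdot)$ terms refer to $N\to\infty$, and are uniform once $A'$, $A''$ and $\gamma$ are fixed. We use two standard facts.

The first is the Berry–Esseen theorem [11, Sec. XVI.5]. Let $X$ be a sum of independent variables, each bounded in absolute value by $B$, and let $X$ have variance $v>0$. Then the probability that $X$ lies in any given interval differs by $O(B/\sqrt v)$ from that for a Gaussian variable with the same mean and variance.

The second is that $\|\mathbf S\|$ is at most twice the maximum of $\mathbf p^T\mathbf{Sq}$ over ¼-nets of the two unit spheres, which can be chosen with at most $9^N$ points each [12, Sec. 4.4]. Hoeffding's inequality then gives

$$\Pr(\|\mathbf S\|>8)\le81^Ne^{-8N}\le e^{-3N}.\tag{3}$$

For a fixed $\boldsymbol\varepsilon\ne\mathbf 0$ and $i\in I=I(\boldsymbol\varepsilon)$, put

$$\boldsymbol\xi_i=\sqrt N\varepsilon_i\mathbf s_i,\qquad u_i=\frac{A_i}{\|\mathbf A\boldsymbol\varepsilon\|},\qquad \mathbf V=\sum_{i\in I}u_i\boldsymbol\xi_i=\frac{\sqrt N\,\mathbf{SA}\boldsymbol\varepsilon}{\|\mathbf A\boldsymbol\varepsilon\|}.$$

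The $\boldsymbol\xi_i$ are independent and uniform on $\{-1,1\}^N$, and $\sum_iu_i^2=1$. If $w(\boldsymbol\varepsilon)>\gamma N$, then $u_i=O(N^{-1/2})$.

*Proof of Theorem 1*:

The coordinates of $\mathbf V$ are independent, with $EV_n^2=1$ and $EV_n^4\le3$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we have $Ee^{-tV_n^2}\le e^{-t+3t^2/2}$ for $t>0$. Markov's inequality with $t=\theta/3$ gives

$$\Pr\big(\|\mathbf V\|^2<(1-\theta)N\big)\le e^{-\theta^2N/6}.$$

There are at most $(2e/\gamma)^{\gamma N}$ error vectors of weight at most $\gamma N$. For small $\gamma$ this is below $e^{\theta^2N/12}$, and the union bound applies. □

The next lemma shows that the usual bound on the probability that $\mathbf V$ lies in a small cube survives a smooth reweighting of each $\boldsymbol\xi_i$. Put

$$\delta=N^{-1/4},\qquad D=(\delta/\sqrt{2\pi})^N .$$

*Lemma 1*: Let $w(\boldsymbol\varepsilon)>\gamma N$, and let $H$ be a set of at most $\sqrt N$ coordinates. For $i\in I$, let $f_i$ be a positive function on $\{-1,1\}^N$ such that flipping one coordinate outside $H$ changes $\ln f_i$ by $O(N^{-1/12})$. Then for every $\mathbf y\in\mathbb R^N$,

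$$E\Big[\mathbf 1\{\|\mathbf V-\mathbf y\|_\infty\le\delta/2\}\prod_{i\in I}f_i(\boldsymbol\xi_i)\Big]\le e^{o(N)}D\prod_{i\in I}Ef_i(\boldsymbol\xi_i).$$

*Proof*: The left side divided by $\prod_iEf_i$ is the probability of the cube when the $\boldsymbol\xi_i$ are independent with probability masses proportional to $f_i$. Under this law, condition on the first $n-1$ coordinates of every $\boldsymbol\xi_i$. The $\boldsymbol\xi_i$ remain independent.

If $n\notin H$, the conditional odds that the $n$th coordinate of $\boldsymbol\xi_i$ is $+1$ are $\exp(O(N^{-1/12}))$. Thus $V_n$ is conditionally a sum of independent terms of size $O(N^{-1/2})$, with total variance $1-o(1)$. By Berry–Esseen, the conditional probability that $|V_n-y_n|\le\delta/2$ is at most

$$(1+o(1))\frac{\delta}{\sqrt{2\pi}}+O(N^{-1/2})=(1+o(1))\frac{\delta}{\sqrt{2\pi}} .$$

Multiply these bounds over $n\notin H$, and note that $(\sqrt{2\pi}/\delta)^{|H|}=e^{o(N)}$. □

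*Proof of Theorem 2*:

Fix $\boldsymbol\varepsilon$ of weight $w>\gamma N$. Let $\mathcal B$ be the event that $\|\mathbf S\|\le8$ and $\boldsymbol\varepsilon$ is stable under some $\mathbf z$ with $\|\mathbf z\|\le N^{1/4}$. We shall show that

$$\Pr(\mathcal B)\le e^{o(N)}\big(2^{-w}\,2^{-\alpha^*N}+4^{-\alpha^*N}\big).\tag{4}$$

The sum of $2^{-w(\boldsymbol\varepsilon)}$ over $\{-1,0,1\}^K$ is $2^K$, and there are at most $4^K$ error vectors. Hence (4) sums to at most $2^{-(\alpha^*-\alpha)N+o(N)}$, which together with (3) proves the theorem.

*(i) Rounding.* On $\mathcal B$, condition (1) reads

$$\boldsymbol\xi_i^T(\mathbf V+\mathbf z')\le Nu_i/2\qquad(i\in I),\tag{5}$$

where $\mathbf z'=\sqrt N\mathbf z/(2\|\mathbf A\boldsymbol\varepsilon\|)$ has norm $O(N^{1/4})$. Summing (5) with weights $u_i$ gives $\mathbf V^T(\mathbf V+\mathbf z')\le N/2$, so $\|\mathbf V\|\le\sqrt{N/2}+\|\mathbf z'\|$.

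Round $\mathbf V$ to a nearest point $\mathbf y$ of $\delta\mathbb Z^N$, so that $\|\mathbf V-\mathbf y\|\le N^{1/4}$. By (5), Cauchy–Schwarz and $\|\mathbf S\|\le8$,

$$\sum_{i\in I}(\boldsymbol\xi_i^T\mathbf y-Nu_i/2)^+\le\sum_{i\in I}|\boldsymbol\xi_i^T(\mathbf y-\mathbf V-\mathbf z')|\le8\sqrt{wN}\,\|\mathbf y-\mathbf V-\mathbf z'\|=O(N^{5/4}).\tag{6}$$

Also $\|\mathbf y\|^2\le N/2+N^{4/5}\le N$ for large $N$.

Now fix a lattice point $\mathbf y$ obeying this norm bound. Let $p(\mathbf y)$ be the probability that $\mathcal B$ occurs and $\mathbf V$ rounds to $\mathbf y$. The set $H=\{n:|y_n|>N^{1/4}\}$ has at most $\sqrt N$ elements. Let $\mathbf x$ be $\mathbf y$ with the coordinates in $H$ set to zero, and put $\lambda=\|\mathbf x\|^2/N\le\frac12+o(1)$.

*(ii) The case $\lambda<1/4$.* Lemma 1 with $f_i\equiv1$ gives

$$p(\mathbf y)\le e^{o(N)}D\le e^{o(N)}D\,e^{N/2-2\|\mathbf x\|^2}.\tag{7}$$

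*(iii) The case $\lambda\ge1/4$.* Define

$$f_i(\boldsymbol\xi)=\exp\Big(\frac{u_i\,\boldsymbol\xi^T\mathbf x}{2\lambda}-N^{-1/3}\big(\boldsymbol\xi^T\mathbf y-Nu_i/2\big)^+\Big).$$

The second term penalizes a violation of the $i$th stability condition. The first tilts $\boldsymbol\xi$ so that this condition holds with probability about ½. Since $|y_n|\le N^{1/4}$ outside $H$, these functions satisfy the hypothesis of Lemma 1.

On the event defining $p(\mathbf y)$ we have $\mathbf V^T\mathbf x=\lambda N+O(N^{3/4})$. With (6), this gives

$$\prod_{i\in I}f_i(\boldsymbol\xi_i)\ge e^{N/2-o(N)}.\tag{8}$$

We next show that

$$Ef_i\le\big(\tfrac12+o(1)\big)\exp\Big(\frac{u_i^2N}{8\lambda}\Big).\tag{9}$$

Put $t_n=u_ix_n/(2\lambda)$. Then $t_n=O(N^{-1/4})$ and $\sum_nt_n^2=u_i^2N/(4\lambda)=O(1)$. With $X=\boldsymbol\xi^T\mathbf y-Nu_i/2$,

$$Ef_i=\Big(\prod_n\cosh t_n\Big)\,\tilde E\exp(-N^{-1/3}X^+),$$

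where under $\tilde E$ the coordinates of $\boldsymbol\xi$ are independent signs with means $\tanh t_n$. The product is at most $\exp(\sum_nt_n^2/2)$, which is the exponential factor in (9).

Under the tilted law, $\boldsymbol\xi^T\mathbf x$ has summands bounded by $N^{1/4}$, variance $(1-o(1))\lambda N$, and mean

$$\sum_nx_n\tanh t_n=\sum_nx_nt_n+O\Big(\sum_n|x_n||t_n|^3\Big)=Nu_i/2+O(1).$$

The remaining part $\boldsymbol\xi^T(\mathbf y-\mathbf x)$ is independent of $\boldsymbol\xi^T\mathbf x$, and it is symmetric because $t_n=0$ on $H$. Apply Berry–Esseen to $\boldsymbol\xi^T\mathbf x$. The distribution function of $X$ is then uniformly within $o(1)$ of that of a symmetric variable whose density is $O(N^{-1/2})$. So $X\le N^{2/5}$ has tilted probability at most $\frac12+o(1)$. Otherwise $\exp(-N^{-1/3}X^+)\le\exp(-N^{1/15})$. This proves (9).

Lemma 1, (8) and (9) now give

$$p(\mathbf y)\le e^{o(N)}D\,2^{-w}e^{N/(8\lambda)-N/2}\le e^{o(N)}D\,2^{-w}e^{N/4-\|\mathbf x\|^2}.\tag{10}$$

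The last step uses $\lambda+1/(8\lambda)\le3/4$ on $[\frac14,\frac12]$, which holds because the left side is convex and equals $3/4$ at both endpoints.

*(iv) Summation over $\mathbf y$.* Each $\mathbf x$ arises from at most $e^{o(N)}$ vectors $\mathbf y$, since at most $\sqrt N$ coordinates must be restored and each has $O(N^{3/4})$ possible values. For $\tau\in\{1,2\}$, comparison with the Gaussian integral gives

$$D\sum_{\mathbf x\in\delta\mathbb Z^N}e^{-\tau\|\mathbf x\|^2}\le\Big(\frac{\delta+\sqrt{\pi/\tau}}{\sqrt{2\pi}}\Big)^N=e^{o(N)}(2\tau)^{-N/2}.$$

Summing (10) and (7) therefore yields

$$\Pr(\mathcal B)\le e^{o(N)}\Big[2^{-w}\big(e^{1/4}/\sqrt2\big)^N+\big(e^{1/4}/\sqrt2\big)^{2N}\Big].$$

Since $e^{1/4}/\sqrt2=2^{-\alpha^*}$, this is (4). □

*Proof of Theorem 3*:

Choose $\theta\in(0,\frac14]$ so small that $(1-2\theta)^2(A''^2+A'^2)\ge A''^2$, and take $\gamma$ from Theorem 1. Suppose that $\mathbf S$ satisfies the conclusions of Theorems 1 and 2, and that $N^{1/4}\ge A''$.

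Suppose that $\|\mathbf z\|<A_k$ and that some LML point has $\varepsilon_k\ne0$. Theorem 2 gives $w(\boldsymbol\varepsilon)\le\gamma N$. By Theorem 1, $\mathbf{SA}\boldsymbol\varepsilon\neq\mathbf 0$, so (2) implies

$$\|\mathbf z\|\ge2\|\mathbf{SA}\boldsymbol\varepsilon\|-\frac{\|\mathbf A\boldsymbol\varepsilon\|^2}{\|\mathbf{SA}\boldsymbol\varepsilon\|}.$$

If $w(\boldsymbol\varepsilon)=1$, the right side equals $A_k$. If $w(\boldsymbol\varepsilon)\ge2$, Theorem 1 shows that it is at least

$$(1-2\theta)\|\mathbf A\boldsymbol\varepsilon\|\ge(1-2\theta)\sqrt{A_k^2+A'^2}\ge A_k .$$

Both cases contradict $\|\mathbf z\|<A_k$, which proves the stated property of $\mathbf S$.

Consequently, every LML detector satisfies

$$Q(A_k/\sigma)\le P_k(\sigma)\le\Pr(\|\mathbf z\|\ge A_k).$$

Here $Q$ is the Gaussian tail function, and the lower bound is the optimum error rate when all other bits are revealed. For fixed $N$, the logarithms of both bounds are asymptotic to $-A_k^2/(2\sigma^2)$ as $\sigma\to0$. Hence $\eta_k=1$. □

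*Proof of Theorem 4*:

Keep $\theta$ and $\gamma$ as above. By Gaussian tail bounds and the Borel–Cantelli lemma, almost surely $\|\mathbf z\|\le N^{1/4}$ and $\max_i|\mathbf s_i^T\mathbf z|\le A'/4$ for all large $N$. Theorem 2 then excludes LML points with $w(\boldsymbol\varepsilon)>\gamma N$. For $1\le w(\boldsymbol\varepsilon)\le\gamma N$, Theorem 1 and (2) would give

$$\tfrac12\|\mathbf A\boldsymbol\varepsilon\|^2\le-\mathbf z^T\mathbf{SA}\boldsymbol\varepsilon\le\frac{A'}4\sum_{i\in I(\boldsymbol\varepsilon)}A_i\le\tfrac14\|\mathbf A\boldsymbol\varepsilon\|^2,$$

which is impossible. Thus every LML point equals $\mathbf b$. A GML point is an LML point, so it also equals $\mathbf b$. □
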